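\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\begin{document}

\title[Bidomain equations with measurable conductivities]{A-priori bounds and unbounded solutions for the bidomain equations with measurable conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B45, 35B65, 35K65, 35Q92, 35R05, 47D06.}
\keywords{Bidomain equations; measurable coefficients; a-priori bounds; De Giorgi--Nash theorem; Morrey spaces; resolvent estimates.}

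\begin{abstract}
We find the sharp form of the De Giorgi--Nash theorem for the bidomain equations with conductivities that are merely measurable in space. In dimension $2\le N\le 8$, the transmembrane potential is H\"older continuous if the conductivities and the applied current are H\"older continuous in time with an exponent greater than $(2-\sqrt2)(N-2)/8$. This number cannot be lowered, even for conductivities independent of time. We apply the result to the Hodgkin--Huxley model.
\end{abstract}

\maketitle

\section{Introduction}
The bidomain equations are the standard macroscopic model for the electrical activity of the heart; see \cite{CPS}. Their coefficients describe the fibres of the tissue. They jump across scars and interfaces, and they vary in time when the muscle contracts. For a single parabolic equation such roughness is harmless, since weak solutions are H\"older continuous by the theory of De Giorgi \cite{DG} and Nash \cite{Nash}. In this paper we decide to what extent the same is true for the bidomain problem
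\begin{equation}\label{eq}
\begin{cases}
\partial_t v-\Div(\sigma_1\nabla u_1)=f,\qquad v=u_1-u_2 &\text{in } \Omega\times(0,T),\\
-\Div(\sigma_1\nabla u_1+\sigma_2\nabla u_2)=s &\text{in } \Omega\times(0,T),\\
\sigma_1\nabla u_1\cdot n=\sigma_2\nabla u_2\cdot n=0 &\text{on } \partial\Omega\times(0,T),\\
v(\cdot,0)=v_0 &\text{in }\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$ ($N\ge2$) is a bounded Lipschitz domain; $u_1,u_2$ and $v$ are the intracellular, extracellular and transmembrane potentials; $\sigma_1,\sigma_2$ are symmetric, bounded and uniformly positive matrices; $f$ contains the ionic current; and $s$ is the total applied current.

\smallskip
Weak solutions of \eqref{eq} were constructed by P. Colli Franzone and G. Savar\'e \cite{CS}; see also \cite{BK,BCP}, and \cite{ABQR} for conductivities depending on the deformation. Pointwise bounds are more delicate. If $\sigma_2$ is a constant multiple of $\sigma_1$, then $v$ solves a scalar equation. In general $v$ solves a nonlocal equation for which the maximum principle is not available; see \cite{MM}. M. Veneroni \cite{V} obtained bounded solutions for physiological ionic models. Y. Giga and N. Kajiwara \cite{GK} proved a resolvent estimate in $L^\infty$, and M. Hieber and J. Pr\"uss \cite{HP} developed the theory in $L^q$. These three works assume that the conductivities are at least Lipschitz continuous in space. To the best of our knowledge, it has been open whether solutions of \eqref{eq} with bounded data are bounded and continuous when the conductivities are only measurable.

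\smallskip
The answer depends on the regularity of the data in \emph{time}, through the number
\begin{equation}\label{betaN}
\beta_N:=\frac{(2-\sqrt2)(N-2)}{8}.
\end{equation}
Thus $\beta_2=0$ and $\beta_3=0.0732\ldots$. Our first aim is to show that, for $N\le8$, the potential $v$ is H\"older continuous for $t>0$ as soon as $\sigma_1,\sigma_2$ and $s$ belong to $C^\beta([0,T];L^\infty)$ for some $\beta>\beta_N$ (Theorem~\ref{thm.bound}). Nothing is assumed about their regularity in space, the size of the ellipticity ratio, or the relation between $\sigma_1$ and $\sigma_2$.

The main tool is an estimate for the resolvent at a complex frequency $\lambda$. Below the length $|\lambda|^{-1/2}$ the two equations are weakly coupled, and De Giorgi's theorem applies. Above this length we test each equation with a power of its own potential. The admissible powers are given by the sector condition known for submarkovian semigroups \cite{LP} and for equations with complex coefficients \cite{CM,CD}, and we use them to raise the integrability as in \cite{DP}. We return to the evolution problem by the classical method of freezing the coefficients in time \cite{Ta}.

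\smallskip
Our second aim is to show that $\beta_N$ is optimal. For $N\ge3$ and $\beta<\min\{\beta_N,1\}$ we construct conductivities independent of time, and a current $s$ that is smooth in space and $C^\beta$ in time, for which the solution with $f=0$ and $v_0=0$ is unbounded (Theorem~\ref{thm.unbounded}). In particular, the De Giorgi--Nash theorem in its usual form is false for \eqref{eq} in the physical dimension three. The reason is that a finely layered tissue responds to an oscillating current like a conductor with complex conductivity, and equations with complex coefficients may have unbounded solutions \cite{F}. To reach $\beta_N$ we use a continuous analogue of the resistor--capacitor polyphase network of \cite{Gi}. The endpoint $\beta=\beta_N$ is not decided here.

\smallskip
The paper has the following plan. Section 2 collects facts on Morrey spaces and introduces the bidomain operator. The resolvent estimate is proved in Section 3, and the a-priori bounds in Section 4. Section 5 contains the unbounded solutions. In Section 6 we deduce existence, uniqueness and continuity for models of Hodgkin--Huxley type.

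\section{Morrey spaces and the bidomain operator}
In this section, we fix notation and recall the scalar results that will be needed. Functions may be complex valued.

For $\Lambda\ge1$, let $\mathcal M(\Lambda)$ be the set of measurable, real symmetric matrix fields $\sigma$ with $\Lambda^{-1}|\xi|^2\le\sigma\xi\cdot\xi\le\Lambda|\xi|^2$ for $\xi\in\R^N$. For $0\le\mu<N$, the Morrey space $L^{2,\mu}$ is defined by the norm
$$
\|F\|_\mu:=\sup_{x\in\ol\Omega,\ \rho>0}\Big(\rho^{-\mu}\int_{\Omega\cap B_\rho(x)}|F|^2\Big)^{1/2}.
$$
We denote by $X_\mu$ the space of those $v\in H^1(\Omega)$ for which $\|v\|_{X_\mu}:=\|v\|_\mu+\|\nabla v\|_\mu$ is finite.

\begin{proposition}[{see \cite[Chapter III]{G}}]\label{prop.imb}
The following imbeddings hold.
\begin{enumerate}
\item[\rm(i)] $L^q(\Omega)\hookrightarrow L^{2,\mu}$ if $q=2N/(N-\mu)$.
\item[\rm(ii)] $X_\mu\hookrightarrow L^{2,\mu'}$ if $\mu'\le\mu+2$ and $\mu'<N$.
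\item[\rm(iii)] $X_{N-2+2\alpha}\hookrightarrow C^\alpha(\ol\Omega)$ if $0<\alpha<1$.
\end{enumerate}
\end{proposition}

\begin{proposition}[\cite{DG,St}]\label{prop.DG}
There is $\alpha_0=\alpha_0(N,\Lambda)\in(0,1)$ with the following property. If $\sigma\in\mathcal M(\Lambda)$ and $z\in H^1(B_1)$ solves $-\Div(\sigma\nabla z)=g$, then
$$
\|z\|_{C^{\alpha_0}(B_{1/2})}\le C\big(\|z\|_{L^2(B_1)}+\|g\|_{L^\infty(B_1)}\big).
$$
Moreover, $\|z\|_{L^{q'}(B_{1/2})}\le C(\|z\|_{L^2(B_1)}+\|g\|_{L^q(B_1)})$ whenever $2\le q\le q'\le\infty$ and $\frac1q-\frac1{q'}\le\frac1N$.
\end{proposition}

\begin{lemma}[{\cite[Chapter III, Lemma 2.1]{G}}]\label{lem.iter}
Let $0\le b<a$ and $0\le r\le R_0$. Let $E\ge0$ be nondecreasing and satisfy
$$
E(\rho)\le K(\rho/R)^aE(R)+K'R^b\quad\text{for } r\le\rho\le R\le R_0 .
$$
Then $E(\rho)\le C(K,a,b)\big((\rho/R_0)^bE(R_0)+K'\rho^b\big)$ for $r\le\rho\le R_0$.
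\end{lemma}

The lemma is usually stated with $r=0$, but the proof of the bound for $E(\rho)$ uses only radii in $[\rho,R_0]$.

All elliptic problems below carry natural boundary conditions. Near a point where $\partial\Omega$ is the graph $x_N=h(x')$, we apply the volume preserving map $x\mapsto(x',x_N-h(x'))$ and reflect the unknowns evenly. This gives a problem of the same form in a full ball, with a larger $\Lambda$ and comparable Morrey norms. \emph{It therefore suffices to prove local estimates in full balls.} From now on $\alpha_0$ is the exponent corresponding to the enlarged $\Lambda$, and
$$
\mu_0:=N-2+2\alpha_0 .
$$

\begin{proposition}\label{prop.scalar}
Let $\sigma\in\mathcal M(\Lambda)$ and $0\le\mu<\mu_0$. If $z\in H^1(\Omega)$ satisfies
$$
\int_\Omega\sigma\nabla z\cdot\nabla\varphi=\int_\Omega(F\cdot\nabla\varphi+g\varphi)\quad\text{for all }\varphi\in H^1(\Omega),
$$
then $\|\nabla z\|_\mu\le C(\|F\|_\mu+\|g\|_{L^\infty})$.
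\end{proposition}

\begin{proof}
In a ball $B_R$, compare $z$ with the solution of the homogeneous equation having the same boundary values. By Proposition~\ref{prop.DG} and Caccioppoli's inequality, $E(\rho):=\int_{B_\rho}|\nabla z|^2$ satisfies
$$
E(\rho)\le C(\rho/R)^{\mu_0}E(R)+CR^\mu\|F\|_\mu^2+CR^{N+2}\|g\|_{L^\infty}^2 .
$$
We conclude by Lemma~\ref{lem.iter} and the global energy estimate.
\end{proof}

Let $\sigma_1,\sigma_2\in\mathcal M(\Lambda)$. For $v\in H^1(\Omega)$, let $z_v\in H^1(\Omega)$ be the solution with zero mean of
\begin{equation}\label{zv}
\int_\Omega\big(\sigma_1\nabla(v+z_v)+\sigma_2\nabla z_v\big)\cdot\nabla\varphi=0\quad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
For a vector field $F$, define $\mathsf DF\in H^1(\Omega)^*$ by $\langle\mathsf DF,\varphi\rangle:=\int_\Omega F\cdot\nabla\varphi$. The \emph{bidomain operator} is
$$
Av:=\mathsf D\mathcal Kv,\qquad\text{where}\quad \mathcal Kv:=\sigma_1\nabla(v+z_v).
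$$
By \eqref{zv},
$$
\langle Av,\varphi\rangle=\int_\Omega\sigma_1\nabla(v+z_v)\cdot\nabla(\varphi+z_\varphi)+\int_\Omega\sigma_2\nabla z_v\cdot\nabla z_\varphi .
$$
This form is symmetric, and $\langle Av,\bar v\rangle$ is comparable to $\int_\Omega|\nabla v|^2$. Hence $-A$ generates an analytic semigroup on $L^2(\Omega)$ and on $H^1(\Omega)^*$; compare \cite{BCP}.

\section{The resolvent of the bidomain operator}
In this section, $\sigma_1,\sigma_2\in\mathcal M(\Lambda)$ do not depend on time. We fix $\theta\in(0,\pi)$ and consider $\lambda\in\C$ with $|\lambda|\ge1$ and $|\arg\lambda|\le\theta$. For pairs $u=(u_1,u_2)$ and $\varphi=(\varphi_1,\varphi_2)$, set
$$
[u]:=u_1-u_2,\qquad D_\lambda u:=\big(|\lambda|^{1/2}[u],\nabla u_1,\nabla u_2\big),
$$
$$
\mathfrak a_\lambda(u,\varphi):=\sum_{j=1}^2\int\sigma_j\nabla u_j\cdot\nabla\ol{\varphi_j}+\lambda\int[u]\,\ol{[\varphi]} .
$$
Then
\begin{equation}\label{coercive}
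\re\big(e^{-\frac i2\arg\lambda}\,\mathfrak a_\lambda(u,u)\big)\ge\Lambda^{-1}\cos\frac\theta2\int|D_\lambda u|^2 .
\end{equation}
By the Lax--Milgram lemma, for $F\in L^2(\Omega;\C^{1+2N})$ the problem
\begin{equation}\label{res}
\mathfrak a_\lambda(u,\varphi)=\int_\Omega F\cdot\ol{D_\lambda\varphi}\quad\text{for all }\varphi\in H^1(\Omega)^2
\end{equation}
has a solution $u\in H^1(\Omega)^2$. It is unique up to adding the same constant to $u_1$ and $u_2$. The main result of this section is the next theorem.

\begin{theorem}\label{thm.res}
Let $\kappa=0$ or $0<\kappa<(N-2)\cos\frac\theta2$, and let $\kappa\le\mu<\mu_0$. Then the solution of \eqref{res} satisfies
$$
\|D_\lambda u\|_\mu\le C|\lambda|^{(\mu-\kappa)/4}\|F\|_\mu ,
$$
where $C$ depends only on $\Omega,\Lambda,\theta,\kappa$ and $\mu$.
\end{theorem}

The proof rests on two decay estimates. In both, $u\in H^1(B_R)^2$ satisfies $\mathfrak a_\lambda(u,\varphi)=0$ for all $\varphi\in H^1_0(B_R)^2$, and
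$$
E(\rho):=\int_{B_\rho}|D_\lambda u|^2 .
$$
In proving them we replace $\lambda$ by $\lambda R^2$ and take $R=1$. We may also suppose $\rho\le1/4$.

\begin{lemma}\label{lem.large}
If $|\lambda|R^2\ge1$ and $0<\kappa'<(N-2)\cos\frac\theta2$, then $E(\rho)\le C(\rho/R)^{\kappa'}E(R)$ for $0<\rho\le R$.
\end{lemma}

\begin{proof}
Subtract the mean of $u_2$ from both components. Since $\int_{B_1}|[u]|^2\le E(1)$, Poincar\'e's inequality gives
\begin{equation}\label{poinc}
\int_{B_1}|u|^2\le CE(1).
\end{equation}
Let $p\ge2$ satisfy $1-\frac2p<\cos\frac\theta2$. For $k>0$ and $z\in\C$, put $\Phi(z):=\min\{|z|,k\}^{p-2}z$. If $0<|z|<k$, the real derivative of $\Phi$ in a direction $\xi\in\C$ is
$$
\Phi'(z)\xi=|z|^{p-2}\Big(\frac p2\,\xi+\frac{p-2}2\,\frac{z^2}{|z|^2}\,\bar\xi\Big).
$$
If $|z|>k$, it is $k^{p-2}\xi$. Hence, with $c_p:=\frac12\big(p\cos\frac\theta2-p+2\big)>0$,
\begin{equation}\label{sector}
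\re\big(e^{i\vartheta}\xi\,\ol{\Phi'(z)\xi}\big)\ge c_p\min\{|z|,k\}^{p-2}|\xi|^2\quad\text{for }|\vartheta|\le\frac\theta2 .
\end{equation}
Integrating along a segment, we also get
\begin{equation}\label{sector2}
\re\big(e^{i\vartheta}(z_1-z_2)\,\ol{\Phi(z_1)-\Phi(z_2)}\big)\ge0\quad\text{for }|\vartheta|\le\frac\theta2 .
\end{equation}
Let $\eta$ be a real cutoff function in $B_1$. Take $\varphi_j=\eta^2\Phi(u_j)$, multiply the equation by $e^{-\frac i2\arg\lambda}$ and take real parts. The term containing $\lambda$ is nonnegative by \eqref{sector2}. Since $\sigma_j$ is real and symmetric, \eqref{sector} can be applied to each component of $\sigma_j^{1/2}\nabla u_j$. With $m_j:=\min\{|u_j|,k\}$, Young's inequality then yields
$$
\sum_j\int\eta^2m_j^{p-2}|\nabla u_j|^2\le C\sum_j\int|\nabla\eta|^2m_j^{p-2}|u_j|^2 .
$$
Apply Sobolev's inequality to $\eta\,m_j^{(p-2)/2}|u_j|$ and let $k\to\infty$. We obtain
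$$
\|u\|_{L^{pN/(N-2)}(B_{r'})}\le C\|u\|_{L^p(B_{r''})}\quad\text{for }0<r'<r''\le1,
$$
with $C$ independent of $\lambda$.

Define $\bar p$ by $(N-2)(1-2/\bar p)=\kappa'$. Every $p\in[2,\bar p]$ is admissible above. After finitely many steps, starting from \eqref{poinc}, we find $\|u\|_{L^q(B_{1/2})}^2\le CE(1)$ for $q=\bar pN/(N-2)$. Finally, the test functions $\eta^2u_j$ and H\"older's inequality give
$$
E(\rho)\le C\rho^{-2}\int_{B_{2\rho}}|u|^2\le C\rho^{N-2-2N/q}E(1)=C\rho^{\kappa'}E(1).\qedhere
$$
\end{proof}

\begin{lemma}\label{lem.small}
If $|\lambda|R^2\le1$, then $E(\rho)\le C(\rho/R)^{\mu_0}E(R)$ for $0<\rho\le R$.
\end{lemma}

\begin{proof}
Now $|\lambda|\le1$ after scaling. Let $\widetilde u_j$ be $u_j$ minus its mean over $B_1$, and let $m$ be the mean of $[u]$. Then $\|\widetilde u\|_{L^2(B_1)}+|\lambda|^{1/2}|m|\le CE(1)^{1/2}$ and
$$
|\Div(\sigma_j\nabla\widetilde u_j)|=|\lambda|\,\big|[\widetilde u]+m\big|\le 2|\widetilde u|+CE(1)^{1/2}.
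$$
Applying the second estimate in Proposition~\ref{prop.DG} finitely many times on shrinking balls, we bound $|\widetilde u|$ in $B_{3/4}$ by $CE(1)^{1/2}$. The first estimate gives the same bound in $C^{\alpha_0}(B_{1/2})$. Caccioppoli's inequality for each equation now shows that $\int_{B_\rho}|\nabla u_j|^2\le C\rho^{\mu_0}E(1)$. Also $|\lambda|\int_{B_\rho}|[u]|^2\le C\rho^NE(1)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.res}]
Let $\|F\|_\mu=1$. By \eqref{coercive}, $\int_\Omega|D_\lambda u|^2\le C$. After the localization described in Section 2, consider concentric balls of radius at most $R_0=R_0(\Omega)\le1$, and put $E(\rho):=\int_{B_\rho}|D_\lambda u|^2$ and $r:=\min\{|\lambda|^{-1/2},R_0\}$.

Let $w\in H^1_0(B_R)^2$ solve \eqref{res} for test functions in $H^1_0(B_R)^2$. Then $\int_{B_R}|D_\lambda w|^2\le CR^\mu$, and $u-w$ solves the homogeneous system in $B_R$. If $\kappa>0$, choose $\kappa'\in(\kappa,(N-2)\cos\frac\theta2)$. Lemma~\ref{lem.large} gives
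$$
E(\rho)\le C(\rho/R)^{\kappa'}E(R)+CR^\kappa\quad\text{for }r\le\rho\le R\le R_0 .
$$
By Lemma~\ref{lem.iter}, $E(\rho)\le C\rho^\kappa$ for $r\le\rho\le R_0$. This bound is trivial if $\kappa=0$. In the same way, Lemmas~\ref{lem.small} and \ref{lem.iter} give
$$
E(\rho)\le C(\rho/r)^\mu E(r)+C\rho^\mu\quad\text{for }0<\rho\le r .
$$
In both ranges $\rho^{-\mu}E(\rho)\le Cr^{\kappa-\mu}\le C|\lambda|^{(\mu-\kappa)/2}$, as required.
\end{proof}

\begin{corollary}\label{cor.semi}
Let $\kappa=0$ or $0<\kappa<(N-2)/\sqrt2$. Let $\kappa\le\mu<\mu_0$ and $\delta:=(\mu-\kappa)/4$. Then, for $0<t\le T$, every function $g$ and every vector field $F$,
\begin{gather*}
\|e^{-tA}g\|_{X_\mu}\le Ct^{-\frac12-\delta}\|g\|_\mu,\qquad
\|e^{-tA}\mathsf DF\|_{X_\mu}\le Ct^{-1-\delta}\|F\|_\mu,\\
\Big\|\int_0^te^{-\tau A}\mathsf DF\,d\tau\Big\|_{X_\mu}\le Ct^{-\delta}\|F\|_\mu .
\end{gather*}
Moreover, $e^{-tA}$ is bounded from $L^2(\Omega)$ to $L^\infty(\Omega)$ for every $t>0$.
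\end{corollary}

\begin{proof}
Choose $\theta>\pi/2$ for which $\kappa$ is admissible in Theorem~\ref{thm.res}. If $(\lambda+A)v=g+\mathsf DF$, then by \eqref{zv} the pair $(v+z_v,z_v)$ solves \eqref{res} with datum $(|\lambda|^{-1/2}g,F,-F)$. Therefore
$$
\|v\|_{X_\mu}\le C|\lambda|^\delta\big(|\lambda|^{-1/2}\|g\|_\mu+\|F\|_\mu\big).
$$
Let $\mathcal C$ be the boundary of $\{|\arg\lambda|<\theta,\ |\lambda|>\max\{1,1/t\}\}$. The three estimates follow from
$$
e^{-tA}=\frac1{2\pi i}\int_{\mathcal C}e^{\lambda t}(\lambda+A)^{-1}d\lambda,\qquad
\int_0^te^{-\tau A}d\tau=\frac1{2\pi i}\int_{\mathcal C}e^{\lambda t}(\lambda+A)^{-1}\frac{d\lambda}\lambda .
$$
Here and below, such integrals are taken in $H^1(\Omega)$, and Minkowski's inequality is applied on each ball.

With $\kappa=0$, the first estimate shows that $e^{-tA}$ maps $L^{2,\mu}$ into $X_\mu$ for all $\mu<\mu_0$. The last assertion follows from the semigroup property and Proposition~\ref{prop.imb}(ii),(iii), in finitely many steps.
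\end{proof}

\section{A-priori bounds for solutions}
In this section, we return to problem \eqref{eq} with real data. For some $\beta\in(0,1)$, we assume that
\begin{itemize}
\item[(A1)] $\sigma_j(\cdot,t)\in\mathcal M(\Lambda)$ for all $t$, and $\sigma_j\in C^\beta([0,T];L^\infty(\Omega))$ for $j=1,2$;
\item[(A2)] $s\in C^\beta([0,T];L^\infty(\Omega))$ and $\int_\Omega s(\cdot,t)=0$ for all $t$.
\end{itemize}

\begin{definition}
Let $f\in L^2(\Omega\times(0,T))$. A pair $u_1,u_2\in L^2(0,T;H^1(\Omega))$ is a weak solution of \eqref{eq} if $v=u_1-u_2$ satisfies $v'\in L^2(0,T;H^1(\Omega)^*)$ and $v(0)=v_0$, and if for a.e. $t$ we have $\int_\Omega u_2=0$ and
$$
\langle v',\varphi\rangle+\int_\Omega\sigma_1\nabla u_1\cdot\nabla\varphi=\int_\Omega f\varphi,\qquad
\int_\Omega(\sigma_1\nabla u_1+\sigma_2\nabla u_2)\cdot\nabla\varphi=\int_\Omega s\varphi
$$
for all $\varphi\in H^1(\Omega)$.
\end{definition}

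We can now state our first main result.

\begin{theorem}\label{thm.bound}
Let $2\le N\le8$ and let {\rm(A1)--(A2)} hold with $\beta>\beta_N$. Then there are $\alpha\in(0,1)$ and $\delta\in(0,\frac12)$, depending only on $\Omega,\Lambda$ and $\beta$, with the following property. If $(u_1,u_2)$ is a weak solution of \eqref{eq} with $v_0\in L^\infty(\Omega)$ and $|f|\le L(1+|v|)$, then for a.e. $t\in(0,T)$
\begin{equation}\label{main.est}
\begin{split}
\sum_{j=1}^2\|u_j(t)\|_{C^\alpha(\ol\Omega)}\le{}& Ct^{-\frac12-\delta}\Big(\osc_\Omega v_0+\|s(0)\|_{L^\infty}\Big)\\
&+C\big(L+\|v_0\|_{L^\infty}+\|s\|_{C^\beta([0,T];L^\infty)}\big).
\end{split}
\end{equation}
The constant $C$ depends only on $\Omega,\Lambda,\beta,T,L$ and the norms in {\rm(A1)}. Furthermore, $v$ is H\"older continuous on $\ol\Omega\times[t_0,T]$ for every $t_0>0$. If $v_0$ is constant and $s(0)=0$, one may take $t_0=0$.
\end{theorem}

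\begin{proof}
We have $\beta_N=\frac14\big(N-2-\frac{N-2}{\sqrt2}\big)$, and $\beta_N<\frac12$ because $N\le8$. Hence we can choose $\alpha\in(0,\alpha_0)$ and a number $\kappa$ as in Corollary~\ref{cor.semi} such that, with $\mu:=N-2+2\alpha$,
$$
\delta:=\frac{\mu-\kappa}4<\min\Big\{\beta,\frac12\Big\}.
$$
Put $\vartheta:=\min\{\beta,\frac12\}-\delta>0$.

\medskip
\textbf{Step 1. Reduction to an equation for $v$.}

\noindent Let $z_v(t)$, $\mathcal K(t)$ and $A(t)$ be the objects of Section 2 for the conductivities at time $t$. Let $y(t)$ be the solution with zero mean of $-\Div((\sigma_1+\sigma_2)\nabla y)=s(t)$ with the natural boundary condition, and set $G:=\sigma_1\nabla y$. Then $u_2=z_v+y$ and
\begin{equation}\label{abstract}
v'+A(t)v=f-\mathsf DG .
\end{equation}
By Proposition~\ref{prop.scalar}, $\|\nabla z_w(t)\|_\mu\le C\|\nabla w\|_\mu$ and $\|\nabla y(t)\|_\mu\le C\|s(t)\|_{L^\infty}$.

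The difference $z_w(t)-z_w(\tau)$ solves the scalar problem with coefficient $(\sigma_1+\sigma_2)(t)$ and vector datum
$$
\big(\sigma_1(\tau)-\sigma_1(t)\big)\nabla\big(w+z_w(\tau)\big)+\big(\sigma_2(\tau)-\sigma_2(t)\big)\nabla z_w(\tau).
$$
A similar equation holds for $y(t)-y(\tau)$. Another application of Proposition~\ref{prop.scalar} gives
\begin{equation}\label{holderK}
\begin{aligned}
\|(\mathcal K(t)-\mathcal K(\tau))w\|_\mu&\le C|t-\tau|^\beta\|w\|_{X_\mu},\\
\|G(t)-G(\tau)\|_\mu&\le C|t-\tau|^\beta\|s\|_{C^\beta([0,T];L^\infty)} .
\end{aligned}
\end{equation}

\textbf{Step 2. Freezing the coefficients.}

\noindent Write $f=f_0+f_1v$ with $|f_0|,|f_1|\le L$. Fix $t$, and regard \eqref{abstract} on $(0,t)$ as an equation with the constant operator $A(t)$. Duhamel's formula in $H^1(\Omega)^*$ gives $v=v^*+\mathcal Tv$, where
\begin{align*}
v^*(t)&:=e^{-tA(t)}v_0-\int_0^te^{-\tau A(t)}\mathsf DG(t)\,d\tau+\int_0^te^{-(t-\tau)A(t)}\big[f_0(\tau)+\mathsf D(G(t)-G(\tau))\big]d\tau,\\
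\mathcal Tw(t)&:=\int_0^te^{-(t-\tau)A(t)}\big[f_1(\tau)w(\tau)+\mathsf D(\mathcal K(t)-\mathcal K(\tau))w(\tau)\big]d\tau .
\end{align*}
Denote by $\Theta(t)$ the right-hand side of \eqref{main.est} with $C=1$. The semigroup preserves constants, and
$$
\|G(t)\|_\mu\le C\|s(0)\|_{L^\infty}+Ct^\beta\|s\|_{C^\beta([0,T];L^\infty)}.
$$
Corollary~\ref{cor.semi} and \eqref{holderK} therefore yield
\begin{equation}\label{volterra}
\|v^*(t)\|_{X_\mu}\le C\Theta(t),\qquad
\|\mathcal Tw(t)\|_{X_\mu}\le C\int_0^t(t-\tau)^{\vartheta-1}\|w(\tau)\|_{X_\mu}d\tau .
\end{equation}
Taking $\mu=\kappa=0$ in the same argument, we see that the second inequality also holds with $H^1(\Omega)$ in place of $X_\mu$.

\medskip
\textbf{Step 3. The bound and the continuity in time.}

\noindent The $n$-fold convolution of $Ct^{\vartheta-1}$ is $(C\Gamma(\vartheta))^nt^{n\vartheta-1}/\Gamma(n\vartheta)$. Thus $\mathcal T^nv\to0$ in $L^2(0,T;H^1(\Omega))$, and $v=\sum_{n\ge0}\mathcal T^nv^*$ in that space. The function $\Theta$ is a combination of the powers $t^{a-1}$ with $a=1$ and $a=\frac12-\delta$. For $a>0$ and $t\le T$,
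$$
\sum_{n\ge0}\frac{(C\Gamma(\vartheta))^n\,\Gamma(a)}{\Gamma(a+n\vartheta)}\,t^{a+n\vartheta-1}\le C't^{a-1}.
$$
Hence \eqref{volterra} gives $\|v(t)\|_{X_\mu}\le C\Theta(t)$ for a.e. $t$, and then for every $t>0$, since $v\in C([0,T];L^2(\Omega))$. Step 1 gives the same bound for $\|\nabla u_2(t)\|_\mu$. As $u_2$ has zero mean, \eqref{main.est} follows from Poincar\'e's inequality and Proposition~\ref{prop.imb}(ii),(iii).

On an interval where $\Theta$ is bounded, $v$ is bounded in $C^\alpha(\ol\Omega)$ and, by \eqref{abstract}, $v'$ is bounded in $H^1(\Omega)^*$. Test $v(t)-v(\tau)$ with a bump function of width $\rho$ at $x$, having integral one over $\Omega$. This gives
$$
|v(x,t)-v(x,\tau)|\le C\rho^\alpha+C\rho^{-1-N/2}|t-\tau| .
$$
Optimizing in $\rho$, we obtain the H\"older continuity in time.
\end{proof}

\section{Unbounded solutions below the critical exponent}
In this section, we show that $\beta_N$ cannot be replaced by a smaller number in Theorem~\ref{thm.bound}. This is our second main result.

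\begin{theorem}\label{thm.unbounded}
Let $N\ge3$ and $0<\beta<\min\{\beta_N,1\}$. For every bounded Lipschitz domain $\Omega$ and every $T>0$ there exist $\Lambda\ge1$, conductivities $\sigma_1,\sigma_2\in\mathcal M(\Lambda)$ independent of time, and a current $s$ such that
\begin{enumerate}
\item[\rm(i)] $s\in C^\beta([0,T];C^m(\ol\Omega))$ for every $m$, $\int_\Omega s(\cdot,t)=0$, and $s=0$ for $t$ near $0$;
\item[\rm(ii)] the weak solution of \eqref{eq} with $f=0$ and $v_0=0$ satisfies $v\notin L^\infty(\Omega\times(T/2,T))$.
\end{enumerate}
\end{theorem}

We begin with a periodic cell that behaves like a resistor and a capacitor in parallel. The mean value of a $2$-periodic function is denoted by $\langle\cdot\rangle$.

\begin{lemma}\label{lem.cell}
There exist smooth positive $2$-periodic functions $R_1,R_2$ with $\langle R_1\rangle=1$, and a nonconstant smooth $2$-periodic solution $\phi$ of
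\begin{equation}\label{cell}
i\phi''+(R_1+R_2)\phi=R_1,
\end{equation}
such that $g:=\langle R_1\phi\rangle$ is as close to $(1+i)/2$ as we wish.
\end{lemma}

\begin{proof}
Choose a sequence of pairs $R_1,R_2$ such that $\langle R_1\rangle=1$, $R_1\to2\delta_0$ as measures on $\R/2\mathbb Z$, $R_2\to0$ locally uniformly in $(-1,1)$, and $\langle R_2\rangle\to\infty$. Equation \eqref{cell} is solvable by the Lax--Milgram lemma. Multiplying it by $\bar\phi$ and integrating over a period, we get
$$
\int|\phi'|^2+\int(R_1+R_2)|\phi|^2\le\sqrt2\,\Big|\int R_1\bar\phi\Big|\le2\Big(\int R_1|\phi|^2\Big)^{1/2}.
$$
So the left-hand side is at most $4$, and a subsequence of the solutions converges uniformly. The limit $\phi_0$ satisfies $\phi_0(\pm1)=0$ and $i\phi_0''=2(1-\phi_0(0))\delta_0$ in $(-1,1)$. Hence $\phi_0(y)=\frac{1+i}2(1-|y|)$. This function is nonconstant, and $g\to\phi_0(0)$.
\end{proof}

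The next lemma shows that a tissue made of such cells amplifies a current of a single frequency.

\begin{lemma}\label{lem.amp}
Let $N\ge3$ and $0<\beta'<\beta_N$. There is $\Lambda\ge1$ with the following property. For every ball $B\subset\Omega$ there exist $S\in C_c^\infty(B;\C)$ with zero mean and, for every sufficiently large $\omega$, fields $\sigma_1^\omega,\sigma_2^\omega\in\mathcal M(\Lambda)$ on $B$ such that the following holds. If $\sigma_1,\sigma_2\in\mathcal M(\Lambda)$ coincide with $\sigma_1^\omega,\sigma_2^\omega$ on $B$, then the solution of
\begin{equation}\label{harmonic}
\mathfrak a_{i\omega}(u,\varphi)=\int_\Omega S\,\ol{\varphi_2}\quad\text{for all }\varphi\in H^1(\Omega)^2
\end{equation}
satisfies $\|[u]\|_{L^\infty(B)}\ge\omega^{\beta'}$.
\end{lemma}

\begin{proof}
We shall obtain a power of $\omega$ greater than $\beta'$, so after a translation and a dilation we may suppose $B=B_1$. Write $\omega=\e^{-2}$. No constant below depends on $\e$ or on the conductivities outside $B$.

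\medskip
\textbf{Step 1. Choice of the parameters.}

\noindent Put
$$
\gamma_*:=2\beta_N=\frac{N-2}2\Big(1-\frac1{\sqrt2}\Big),\qquad c_0:=\min\Big\{\frac{\gamma_*}2,\frac1N\Big\},\qquad a:=-\frac{N-2}{\sqrt2}.
$$
Fix $\eta\in(0,1)$ such that
\begin{equation}\label{eta}
(1-\eta)(\gamma_*-\eta)-\eta>2\beta',
\end{equation}
and set $\ell:=\e^{1-\eta}$ and $\kappa:=\frac{N-2}{\sqrt2}-c_0\eta>0$.

Given $g$ as in Lemma~\ref{lem.cell} and $b>0$, let $\nu$ be the root with larger real part of
\begin{equation}\label{nu}
\nu(\nu+N-2)=(1-g)\big(a^2g+2(N-1)b\big),
\end{equation}
and let $\gamma:=-\re\nu-a\im g$. As $g\to\frac{1+i}2$ and $b\to0$, the right-hand side of \eqref{nu} tends to $(N-2)^2/4$. Consequently
$$
\nu\to\frac{N-2}2(\sqrt2-1),\qquad\gamma\to\gamma_*,\qquad\re\frac\nu{1-g}\to\frac{N-2}2(\sqrt2-1).
$$
We can thus fix $R_1,R_2$ and $b$ so that $\re\nu>0$, $\frac\nu{1-g}+ia\ne0$ and $|\gamma-\gamma_*|<c_0\eta/4$. Since $N-2-2\gamma_*=(N-2)/\sqrt2$, it follows that $\gamma\ge c_0$ and
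\begin{equation}\label{gap}
\kappa<N-2-2\gamma<\kappa+2c_0\eta .
\end{equation}
Let $\psi_1,\psi_2$ be periodic primitives of $R_1-1$ and $R_1\phi-g$, respectively. From now on $\rho=|x|$, and the periodic functions $R_j,\psi_j,\phi,\phi',\phi''$ are evaluated at $\rho/\e$.

\medskip
\textbf{Step 2. The conductivities.}

\noindent Set
$$
\mathbf e:=\frac x\rho,\qquad\mathbf t:=\frac{(-x_2,x_1,0,\dots,0)}\rho,\qquad Y:=\frac{x_1+ix_2}\rho,
$$
and let $\Pi$ be the orthogonal projection onto $\mathbf e^\perp$. We have $\mathbf e\cdot\nabla Y=0$ and $\mathbf t\cdot\nabla Y=iY/\rho$. For a function $k(\rho)$,
\begin{equation}\label{divs}
\begin{gathered}
\Div(kY\mathbf e)=\Big(k'+\frac{N-1}\rho k\Big)Y,\qquad\Div(kY\mathbf t)=\frac{ik}\rho Y,\\
\Div(k\nabla Y)=-\frac{(N-1)k}{\rho^2}Y .
\end{gathered}
\end{equation}
Let $\chi(\rho)$ be smooth and nondecreasing, with $\chi=-1$ for $\rho\le\ell-\e$, $\chi=1$ for $\rho\ge\ell+\e$, and $\chi'\le C/\e$. Define
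$$
\sigma_1^\omega:=\frac{\mathbf e\otimes\mathbf e}{R_1}+b\,\Pi,\qquad
\sigma_2^\omega:=\frac{\mathbf m\otimes\mathbf m}{R_2}+b\,\Pi,\qquad\text{where}\quad\mathbf m:=\mathbf e+a\chi R_1\mathbf t .
$$
These fields lie in $\mathcal M(\Lambda)$ for some $\Lambda$ depending only on $N,R_1,R_2$ and $b$.

\medskip
\textbf{Step 3. An approximate solution.}

\noindent Let $\zeta(\rho)$ be a smooth cutoff function, supported in $[\e,\frac12]$ and equal to $1$ on $[2\e,\frac13]$. We take it independent of $\e$ for $\rho\ge\frac13$, and with $|\zeta|+\rho|\zeta'|+\rho^2|\zeta''|\le C$. Define
$$
U_0(\rho):=\exp\int_1^\rho\big(\nu-iag\chi(\tau)\big)\frac{d\tau}\tau,\qquad U:=\zeta U_0,
$$
$$
H:=\frac1{1-g}\Big(\zeta'+\frac{\nu\zeta}\rho\Big)U_0,\qquad P:=H+\frac{ia\chi U}\rho .
$$
Then
\begin{equation}\label{Uprime}
U'=H-gP .
\end{equation}
We have $|U_0|=\rho^{-\gamma}$ for $\rho\ge\ell+\e$. For $\rho\le\ell-\e$, $|U_0|$ is a multiple of the increasing function $\rho^{\gamma+2\re\nu}$.

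Put $M(\rho):=\rho^{-1}\max\{\rho,\ell\}^{-\gamma}$. Let $d(\rho):=\e$ if $|\rho-\ell|\le\e$, and $d(\rho):=\rho$ otherwise. Then
$$
|U|/\rho+|H|+|P|\le CM,\qquad|H'|+|P'|+|(\chi P)'|\le CM/d .
$$
We write $O_*$ for any function or field that vanishes outside $\{\e\le\rho\le\frac12\}$ and is bounded by $CM\e/d$.

Define $u^0:=(U_1Y,U_2Y)$, where
$$
U_1:=U+\e(H\psi_1-P\psi_2),\qquad U_2:=U_1-i\e P\phi' .
$$
In particular
\begin{equation}\label{jump}
i\omega[u^0]=-\e^{-1}P\phi'\,Y .
\end{equation}
From \eqref{Uprime} and \eqref{cell} we find
\begin{align*}
U_1'&=R_1(H-P\phi)+O_*,\\
U_2'+\frac{ia\chi R_1}\rho U_2&=R_1(H-P\phi)-iP\phi''+R_1(P-H)+O_*=R_2P\phi+O_* .
\end{align*}
Hence $\sigma_j^\omega\nabla u_j^0=J_j+O_*$, where
\begin{align*}
J_1&:=(H-P\phi)Y\mathbf e+bU\nabla Y,\\
J_2&:=P\phi\,Y\mathbf m+bU\nabla Y-\frac{i\e a\chi P\psi_2}\rho\,Y\mathbf e .
\end{align*}
The last term of $J_2$ is itself of type $O_*$. It is included so that the oscillating terms cancel in $\Div(J_1+J_2)$. Indeed, \eqref{divs} and \eqref{jump} give
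\begin{equation}\label{divJ}
\Div J_1=i\omega[u^0]+\e^{-1}O_*,\qquad\Div(J_1+J_2)=(W+k_1)Y,
\end{equation}
where $k_1=\rho^{-1}O_*$ is radial and
$$
W:=H'+\frac{N-1}\rho H+\frac{ia\chi gP}\rho-\frac{2(N-1)bU}{\rho^2}.
$$
On the interval where $\zeta=1$, we compute from \eqref{nu} that
$$
W=\Big(\frac{\nu(\nu+N-2)}{1-g}-a^2g\chi^2-2(N-1)b\Big)\frac U{\rho^2}=a^2g(1-\chi^2)\frac U{\rho^2}.
$$
Thus, for $\rho\le\frac13$, the function $W$ vanishes unless $\e\le\rho\le2\e$ or $|\rho-\ell|\le\e$, and it is of type $\rho^{-1}O_*$.

Define $S:=-WY$ for $\rho\ge\frac13$, and $S:=0$ otherwise. This function belongs to $C_c^\infty(B)$, has zero mean and does not depend on $\e$. We now have $\Div(J_1+J_2)=-S+k_2Y$ with a radial function $k_2=\rho^{-1}O_*$. Add to $J_2$ the field $\rho^2k_2\nabla Y/(N-1)$, which is of type $O_*$. By \eqref{divs}, the modified field satisfies
$$
\Div(J_1+J_2)=-S .
$$
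Integration by parts gives
$$
\sum_j\int_\Omega J_j\cdot\nabla\ol{\varphi_j}=-\int_\Omega\Div J_1\,\ol{[\varphi]}+\int_\Omega S\,\ol{\varphi_2}.
$$
Together with \eqref{divJ}, this shows that
\begin{equation}\label{approx}
\mathfrak a_{i\omega}(u^0,\varphi)=\int_\Omega S\,\ol{\varphi_2}+\int_\Omega F\cdot\ol{D_{i\omega}\varphi}\quad\text{for all }\varphi\in H^1(\Omega)^2,\qquad F=O_* .
\end{equation}

\textbf{Step 4. Estimate of the error.}

\noindent Let $q:=2N/(N-\kappa)$. By \eqref{gap}, $q(1+\gamma)<N$. If $\rho\ge\e$ and $|\rho-\ell|>\e$, then
$$
|F|\le C\rho^{-1-\gamma}\min\{1,\rho/\ell\}^\gamma\,\frac\e\rho\le C\rho^{-1-\gamma}\Big(\frac\e\ell\Big)^{c_0},
$$
because $c_0\le\min\{\gamma,1\}$. The integral of $|F|^q$ over the shell $|\rho-\ell|\le\e$ is at most $C\ell^{N-q(1+\gamma)}\e/\ell\le C\e/\ell$. Since $1/q\ge1/N\ge c_0$ and $\e/\ell=\e^\eta$, Proposition~\ref{prop.imb}(i) yields
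$$
\|F\|_\kappa\le C\|F\|_{L^q}\le C\e^{c_0\eta}.
$$
By \eqref{harmonic} and \eqref{approx}, the pair $u^0-u$ solves \eqref{res} with $\lambda=i\omega$. Theorem~\ref{thm.res} with $\theta=\pi/2$ and $\mu=\kappa$ gives
$$
\omega\int_{B_{3\ell}}|[u^0]-[u]|^2\le C\e^{2c_0\eta}\ell^\kappa\le C\ell^{\kappa+2c_0\eta}=o\big(\ell^{N-2-2\gamma}\big),
$$
where we used \eqref{gap} in the last step.

On the other hand, $|P|=\big|\frac\nu{1-g}+ia\big|\rho^{-1-\gamma}$ for $2\ell<\rho<3\ell$. As $\phi$ is nonconstant and $\e/\ell\to0$, \eqref{jump} gives
$$
\omega\int_{B_{3\ell}}|[u^0]|^2\ge c\,\ell^{N-2-2\gamma}
$$
with $c>0$. For small $\e$, the same bound then holds for $[u]$ with a smaller $c$. Therefore
$$
\|[u]\|_{L^\infty(B)}\ge c\,\e\,\ell^{-1-\gamma}=c\,\omega^{\frac12((1-\eta)\gamma-\eta)} .
$$
The last exponent is greater than $\beta'$ by \eqref{eta}, and the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.unbounded}]
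Fix $\beta'\in(\beta,\beta_N)$ and pairwise disjoint balls $B^k\subset\Omega$, $k\ge1$. Let $S_k$ be the functions given by Lemma~\ref{lem.amp}. Choose an increasing sequence of integer multiples $\omega_k\ge1$ of $4\pi/T$, so large that the lemma applies in $B^k$ and that
$$
c_k\,\omega_k^{\beta'}\ge k,\qquad\text{where}\quad c_k:=\frac{2^{-k}\omega_k^{-\beta}}{1+\|S_k\|_{C^k(\ol\Omega)}} .
$$
Let $\sigma_j:=\sigma_j^{\omega_k}$ in $B^k$, and let $\sigma_j$ be the identity outside these balls. Let $u^k$ be the solution of \eqref{harmonic} for $\omega_k$ and $S_k$, normalized by $\int_\Omega u_2^k=0$. By \eqref{coercive}, $\|u^k\|_{H^1}\le C\|S_k\|_{L^2}$. Put
$$
\widetilde s:=\sum_kc_k\re\big(e^{i\omega_kt}S_k\big),\qquad\widetilde u:=\sum_kc_k\re\big(e^{i\omega_kt}u^k\big).
$$
The first series converges in $C^\beta(\R;C^m(\ol\Omega))$ for every $m$. The second converges in $H^1(\Omega)^2$, uniformly in $t$.

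Taking the test functions $(\varphi,0)$ and $(\varphi,\varphi)$ in \eqref{harmonic}, we see that $\widetilde u$ solves the equations and boundary conditions in \eqref{eq} with $f=0$ and current $\widetilde s$. The function $\widetilde v:=[\widetilde u]$ has period $T/2$, and its Fourier coefficient at the frequency $\omega_k$ is $\frac12c_k[u^k]$. The $L^\infty$ norm of this coefficient is at least $k/2$. Hence $\widetilde v\notin L^\infty(\Omega\times(T/2,T))$.

Finally, let $s:=\varrho(t)\widetilde s$, where $\varrho$ is smooth, vanishes near $0$ and equals $1$ for $t\ge T/4$. Let $v$ correspond to this current, with $f=0$ and $v_0=0$. For $t\ge T/4$ we have
$$
(v-\widetilde v)(t)=e^{-(t-T/4)A}(v-\widetilde v)(T/4).
$$
By Corollary~\ref{cor.semi}, this function is bounded on $\Omega\times(T/2,T)$. So $v$ is unbounded there.
\end{proof}

\section{Application to the Hodgkin--Huxley model}
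In this section, we apply Theorem~\ref{thm.bound} to problem \eqref{eq} coupled with gating variables $w=(w_1,\dots,w_m)$:
\begin{equation}\label{HH}
f=-I(v,w),\qquad\partial_tw_k=a_k(v)(1-w_k)-b_k(v)w_k,\qquad w(\cdot,0)=w_0 .
\end{equation}
We assume that
\begin{itemize}
\item[(A3)] $I$ is locally Lipschitz on $\R\times[0,1]^m$ and $|I(v,w)|\le L(1+|v|)$; the functions $a_k,b_k:\R\to[0,\infty)$ are locally Lipschitz.
\end{itemize}
No growth condition is imposed on $a_k$ and $b_k$, so the exponential rates of \cite{HH} are included. In a weak solution, $w$ is required to be measurable with values in $[0,1]^m$ and, for a.e. $x$, to be an absolutely continuous solution of the differential equations in \eqref{HH}.

\begin{theorem}
Let $2\le N\le8$ and let {\rm(A1)--(A3)} hold with $\beta>\beta_N$. Suppose that $v_0\in\R$ and $w_0\in[0,1]^m$ are constant and that $s(0)=0$. Then problem \eqref{eq}, \eqref{HH} has exactly one weak solution. The functions $v$ and $w$ are H\"older continuous on $\ol\Omega\times[0,T]$.
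\end{theorem}

\begin{proof}
For $K>0$, consider the modified problem in which $I,a_k,b_k$ are evaluated at $\max\{-K,\min\{v,K\}\}$ instead of $v$. Given $\widehat v\in C([0,T];L^2(\Omega))$, solve the modified gating equations with $\widehat v$ in place of $v$. The solution $w$ stays in $[0,1]^m$ because $a_k,b_k\ge0$. Let $\mathcal S\widehat v$ be the solution of the linear problem \eqref{abstract} with initial value $v_0$ and the resulting modified source.

The modified nonlinearities are Lipschitz. Gronwall's lemma and the energy estimate therefore give
$$
\|(\mathcal S\widehat v_1-\mathcal S\widehat v_2)(t)\|_{L^2}^2\le C_K\int_0^t\|(\widehat v_1-\widehat v_2)(\tau)\|_{L^2}^2\,d\tau .
$$
Some power of $\mathcal S$ is thus a contraction, and the modified problem has exactly one weak solution.

Every weak solution of the modified or of the original problem satisfies $|f|\le L(1+|v|)$. By Theorem~\ref{thm.bound}, $v$ is H\"older continuous on $\ol\Omega\times[0,T]$ and $|v|\le K_0$, where $K_0$ does not depend on $K$. For $K=K_0$ the two problems have the same solutions, which proves existence and uniqueness. Finally, $w$ is Lipschitz in $t$, and Gronwall's lemma gives
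$$
|w(x,t)-w(x',t)|\le C\sup_{0\le\tau\le T}|v(x,\tau)-v(x',\tau)| .
$$
Hence $w$ is H\"older continuous as well.
\end{proof}

\end{document}
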